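\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\sE}{\mathsf{E}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\sgn}{sign}
\numberwithin{equation}{section}
\allowdisplaybreaks

\title[Degenerate parabolic PDE with L\'evy noise and measurable diffusion]{On the Cauchy problem of a degenerate parabolic-hyperbolic PDE with L\'evy noise and measurable diffusion}
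\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove existence, uniqueness and $L^1$ stability for anisotropic degenerate parabolic-hyperbolic equations driven by Brownian and Poisson noise whose coefficients depend on both the solution and the position. The flux is only locally Lipschitz, and the diffusion matrix is only measurable and locally bounded, as in the deterministic theory. This removes the H\"older-type conditions on the square root of the diffusion matrix imposed in earlier work. No growth, nondegeneracy or small-jump condition is needed. The proof replaces the mollified Kru\v{z}kov entropy by an entropy adapted to the solution, obtained by projecting its local distribution onto the measures with bounded density.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $(\Omega,\mathcal F,P,\{\mathcal F_t\}_{t\ge0})$ be a stochastic basis satisfying the usual conditions. It carries a sequence $W=(W_i)_{i\ge1}$ of independent Brownian motions and an independent Poisson random measure $N$ with intensity $m(dz)\,dt$, where $(E,\mathcal E,m)$ is a countably generated $\sigma$-finite measure space. Both are adapted, and their increments after time $s$ are independent of $\mathcal F_s$. We write $\tilde N=N-m(dz)\,dt$ and refer to \cite{PZ} for the stochastic calculus. Let $D$ be $\R^d$ or the torus $\mathbb T^d$, and let $\Pi_T=[0,T)\times D$. We study
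\begin{equation}\label{eq:main}
du-\Div\big(A(u)\nabla u\big)\,dt-\Div f(u)\,dt=\sigma(x,u)\,dW+\int_E\eta(x,u;z)\,\tilde N(dz,dt)\quad\text{in }\Pi_T,
\end{equation}
with the initial condition $u(0,\cdot)=u_0$. Here $A=aa^{\top}$ is a nonnegative matrix and $\sigma\,dW=\sum_i\sigma_i\,dW_i$. The choice $a=\sqrt{\phi'}\,\mathrm{Id}$, $\sigma=0$ gives the equation of Biswas, Majee and Vallet \cite{BMV},
\begin{equation}\label{eq:iso}
du-\Delta\phi(u)\,dt-\Div f(u)\,dt=\int_E\eta(x,u;z)\,\tilde N(dz,dt).
\end{equation}

Without noise, wellposedness is due to Carrillo \cite{Car} in the isotropic case and to Chen and Perthame \cite{CP} in general; see also \cite{BK}. That theory needs only $f',A\in L^\infty_{\rm loc}$. Our purpose is to show that the same hypotheses suffice for \eqref{eq:main}.

\subsection{Studies on equations with Brownian noise}
Stochastic conservation laws with multiplicative noise were treated by Feng and Nualart \cite{FN} and by Debussche and Vovelle \cite{DV}. Bauzet, Vallet and Wittbold \cite{BVW} added an isotropic degenerate diffusion. The anisotropic problem was solved by Debussche, Hofmanov\'a and Vovelle \cite{DHV} when $a$ is bounded and locally $\gamma$-H\"older with $\gamma>1/2$. Gess and Hofmanov\'a \cite{GH} allowed $L^1$ data and removed the growth conditions. They keep $\gamma>1/2$, and their existence theorem requires a nondegeneracy condition on $(f,A)$. Chen and Pang \cite{ChP} treat $x$-dependent fluxes, again with $\gamma>1/2$. Dareiotis, Gerencs\'er and Gess \cite{DGG} go below this exponent for porous medium operators, where $f=0$ and $a$ is scalar and differentiable away from the origin.

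The threshold comes from the doubling of variables. If one mollifies at scale $\delta$ in $x$ and at scale $\vartheta$ in $u$, then an $x$-dependent noise produces an error $\delta^2/\vartheta$, and the diffusion produces an error $\vartheta^{2\gamma}/\delta^2$. Both can be made small only if $\gamma>1/2$. The difficulty caused by noise depending on both $x$ and $u$ is also pointed out in the introduction of \cite{ChP}.

\subsection{Studies on equations with L\'evy noise}
Conservation laws with jump noise were studied in \cite{BKM}. The main theorem of \cite{BMV} gives a unique entropy solution of \eqref{eq:iso} for $L^2$ data and Lipschitz $f$ and $\phi$, under two further restrictions. First, if $\eta$ depends on $x$, then $\sqrt{\phi'}$ must have a modulus of continuity that is $o(r^{2/3})$. Second, each map $u\mapsto\eta(x,u;z)$ must have Lipschitz constant at most $\lambda^*<1$. Continuous dependence estimates were obtained in \cite{KMV}. Behera and Majee \cite{BM} treat $L^1$ data when the noise is independent of $x$ and $\eta$ is nondecreasing in $u$.

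\subsection{Goal of the study and outline of the paper}
We remove all continuity assumptions on $a$ and all smallness or monotonicity assumptions on the jumps. The result covers, for instance, Stefan problems with convection and $x$-dependent noise, and the diffusion $\phi'=\one_S$ for an arbitrary Borel set $S$.

The argument is carried out for Young measure valued solutions. As in \cite{Per,DV}, we estimate $\int Y(1-Y)\,dk$, where $Y$ is the tail function of the Young measure mollified in $x$ at scale $\delta$. The new step is to test the equation with the projection $Z$ of $Y$ onto the $M$-Lipschitz tail functions. The noise then contributes $M\delta^2$. Where $Z=Y$, the diffusion terms cancel as in \cite{CP}. Where $Z\ne Y$, the slope of $Z$ is exactly $-M$, so the parabolic dissipation $|\G|^2$, with $\G=a(u)^\top\nabla u$, enters with the large factor $M$. For $M=\kappa\delta^{-2}$ the remaining error is
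\[
\big(C\delta^{-1}|\G|-M|\G|^2\big)^+\le \frac{C^2}{4\kappa}\,\one_{\{0<|\G|<C\delta/\kappa\}} .
\]
This tends to zero as $\delta\to0$, whatever $a$ is.

The projection is the classical isotonic regression \cite{BBBB}. Convex constraints on monotone kinetic functions in $L^2$ appear in Brenier's work \cite{Bre}. The relaxed chain rule that we use is obtained by a standard lower semicontinuity argument for vector measures, cf.\ \cite[Section 5.4]{AGS}. It gives existence from weak convergence alone, which was left open for quasilinear diffusion in the introduction of \cite{DHV}.

Section \ref{sec:frame} contains the definitions and results. Section \ref{sec:visc} constructs viscous approximations by time discretization. In Section \ref{sec:ex} we prove the main estimate and deduce existence. Uniqueness is proved in Section \ref{sec:un}. An It\^o--L\'evy inequality is proved in the appendix.

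\section{Technical framework and statements of the main results}\label{sec:frame}
We write $\|\sigma(x,r)\|$ for the norm in $\ell^2$ and $\|\eta(x,r)\|$ for the norm of $\eta(x,r;\cdot)$ in $L^2(E,m)$. All coefficients are measurable, and we assume the following.
\begin{enumerate}
\item[(A1)] $a:\R\to\R^{d\times d}$ is locally bounded, and $A=aa^\top$.
\item[(A2)] $f:\R\to\R^d$ is locally Lipschitz.
\item[(A3)] There are $K,\lambda_*\ge0$ and a nondecreasing function $\varpi$ with $\varpi(0+)=0$ and $\varpi(r)\le K(1+r)$ such that
\[
\|\sigma(x,r)-\sigma(x,s)\|^2\le|r-s|\,\varpi(|r-s|),\qquad\|\eta(x,r)-\eta(x,s)\|\le\lambda_*|r-s|.
\]
\item[(A4)] For every $R$ there is $K_R$ such that, for $|r|\le2R$,
\[
\|\sigma(x,r)-\sigma(y,r)\|+\|\eta(x,r)-\eta(y,r)\|\le K_R|x-y|.
\]
\item[(A5)] $\|\sigma(x,r)\|+\|\eta(x,r)\|\le g(x)+K|r|$ for some $g\in L^2(D)\cap L^\infty(D)$.
\end{enumerate}
An initial datum is \emph{admissible} if it is $\mathcal F_0$-measurable and $\E\int_D\min(|u_0|,u_0^2)\,dx<\infty$. This includes $L^1$ and $L^2$ data. Constants $C$ do not depend on the truncation and approximation parameters unless this is shown by a subscript.

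\subsection{Entropy inequalities}
For $\beta\in C^2(\R)$ and $\theta\in C(\R)$ put
\begin{gather*}
f_\beta(r)=\int_0^r\beta'f'\,ds,\qquad A_\beta(r)=\int_0^r\beta'A\,ds,\qquad a_\theta(r)=\int_0^r\theta a\,ds,\\
\cL\beta(x,r)=\tfrac12\beta''(r)\|\sigma(x,r)\|^2+\int_E\big[\beta(r+\eta(x,r;z))-\beta(r)-\beta'(r)\eta(x,r;z)\big]\,m(dz).
\end{gather*}
The divergence of a matrix is taken column by column. Let $\nu=\nu_{t,x}$ be a predictable Young measure, that is, a predictable family of probability measures on $\R$. Let $\nu^0=\nu^0_x$ be an $\mathcal F_0$-measurable one. We write $\langle\nu,h\rangle=\int h(r)\,\nu(dr)$. For $\varphi\in C_c^\infty(\Pi_T)$, which need not vanish at $t=0$, set
\begin{equation}\label{eq:I}
\begin{aligned}
\cI_\nu(\beta,\varphi)={}&\int_D\langle\nu^0,\beta\rangle\varphi(0,x)\,dx+\int_{\Pi_T}\big\langle\nu,\ \beta\,\partial_t\varphi-f_\beta\cdot\nabla\varphi+A_\beta:\nabla^2\varphi+\varphi\,\cL\beta\big\rangle\,dx\,dt\\
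&+\int_{\Pi_T}\varphi\,\langle\nu,\beta'\sigma\rangle\,dx\,dW+\int_0^T\!\!\int_E\int_D\varphi\,\langle\nu,\beta(\cdot+\eta)-\beta\rangle\,dx\,\tilde N(dz,dt).
\end{aligned}
\end{equation}
We write $\cI_u$ when $\nu=\delta_u$ and $\nu^0=\delta_{u_0}$. For a smooth solution, the It\^o--L\'evy formula gives $\cI_u(\beta,\varphi)=\int_{\Pi_T}\varphi\beta''(u)|a(u)^\top\nabla u|^2$. This leads to the usual definition.

\begin{defi}[Entropy solution]\label{def:ent}
Let $a$ and $f'$ be bounded and $u_0\in L^2(\Omega\times D)$. A predictable $u$ with $\sup_t\E\|u(t)\|_{L^2}^2<\infty$ is an entropy solution if the following hold.
\begin{itemize}
\item[(1)] $\G:=\Div a_1(u)\in L^2(\Omega\times\Pi_T)$, and $\Div a_\theta(u)=\theta(u)\G$ for all $\theta\in C_c(\R)$.
\item[(2)] For every $\varphi\ge0$ and every convex Lipschitz $\beta\in C^2(\R)$ with $\beta\geq0$ and $\beta''$ bounded,
\[
\cI_u(\beta,\varphi)\ge\int_{\Pi_T}\varphi\,\beta''(u)|\G|^2\,dx\,dt\qquad P\text{-a.s.}
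\]
\end{itemize}
\end{defi}

\begin{rem}\label{rem:iso}
For \eqref{eq:iso} this is the definition of \cite{BMV}. Boundedness of $\beta''$ can be dropped by monotone approximation, and the chain rule in (1) is automatic, as observed in \cite{CP}. Indeed, let $G(r)=\int_0^r\sqrt{\phi'}$, so that $\G=\nabla G(u)$. Then $\int_0^r\theta\sqrt{\phi'}=H(G(r))$ with $H$ Lipschitz. Moreover $H'(G(r))=\theta(r)$ unless $G(r)$ is one of the countably many values that $G$ takes on an interval. On the set where $G(u)$ takes such a value, both $\nabla G(u)$ and $\nabla H(G(u))$ vanish a.e.
\end{rem}

For unbounded coefficients we truncate, following \cite{BK,BM}. Fix an odd $\cT\in C^\infty(\R)$ such that $\cT'$ is nonincreasing on $[0,\infty)$, equals $1$ on $[0,1]$, is positive on $[0,2)$ and vanishes on $[2,\infty)$. For $R\ge1$ let
\[
\cT_R(r)=R\,\cT(r/R),\qquad\gamma_R(r)=\sqrt{R^2+r^2}-R,\qquad\Lambda_R(x,r)=\frac{g(x)^2}{R}+\gamma_R(r).
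\]
Then $\gamma_R(r)$ is comparable to $r^2/(R\vee|r|)$ and decreases to $0$ as $R\to\infty$. The Taylor remainders $h(r+b)-h(r)-h'(r)b$ of $h=\gamma_R$ and $h=\cT_R$ are bounded in absolute value by $Cb^2/(R\vee|r|)$. For $\gamma_R$ this follows from the concavity of the square root. For $\cT_R$, note that when $|r|>4R$ the remainder vanishes unless $|b|\ge|r|/2$. Hence, by (A5),
\begin{gather}
|\cT_R''|\le c\,\gamma_R'',\qquad 0\le\cL\gamma_R\le C\Lambda_R,\label{eq:gam}\\
|\cT_R''|\,\|\sigma\|^2+\int_E\big|\cT_R(r+\eta)-\cT_R(r)-\cT_R'(r)\eta\big|\,dm+R\,\one_{\{|r|>R/2\}}\le C\Lambda_R,\label{eq:tail}
\end{gather}
with $c$ independent of $R$. Similarly, if $\beta'$ has compact support, then the increment and the Taylor remainder of $\beta$ are $O(|b|/(1+|r|))$ and $O(b^2/(1+r^2))$. In that case the functions of $r$ in \eqref{eq:I} are bounded and continuous, the last two with values in $\ell^2$ and $L^2(E,m)$.

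\begin{defi}[Renormalized entropy solution]\label{def:ren}
A predictable Young measure $\nu$ is a \emph{measure-valued solution} with datum $\nu^0$ if the following hold.
\begin{itemize}
\item[(1)] $\E\int_{\Pi_T}\langle\nu,\gamma_1\rangle\,dx\,dt<\infty$.
\item[(2)] There is a measurable $\R^d$-valued function $\G(\omega,t,x,r)$ such that $\E\int_{\Pi_T}\langle\nu,\one_{\{|r|\le R\}}|\G|^2\rangle<\infty$ for all $R$ and, for a.e.\ $(\omega,t)$,
\begin{equation}\label{eq:chain}
\Div\langle\nu,a_\theta\rangle=\langle\nu,\theta\G\rangle\quad\text{in }\mathcal D'(D),\qquad\theta\in C_c(\R).
\end{equation}
\item[(3)] There are random nonnegative measures $\fm_R$ on $\Pi_T$, for $R=8,16,32,\dots$, with $\E\,\fm_R(\Pi_T)\to0$, such that for every $\varphi\ge0$ and every convex $\beta\in C^2(\R)$ with $|\beta'|\le1$,
\begin{equation}\label{eq:ren}
\cI_\nu(\beta\circ\cT_R,\varphi)\ge\int_{\Pi_T}\varphi\,\big\langle\nu,\beta''(\cT_R)\,|\cT_R'\G|^2\big\rangle\,dx\,dt-\int_{\Pi_T}\varphi\,d\fm_R\qquad P\text{-a.s.}
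\end{equation}
\end{itemize}
A function $u$ is a \emph{renormalized entropy solution} if $\delta_u$ is a measure-valued solution with datum $\delta_{u_0}$.
\end{defi}

The kinetic solutions of \cite{DHV,GH} are renormalized entropy solutions: take for $\fm_R$ the integral of $|\cT_R''|$ against the kinetic measure. Our main results are as follows.

\begin{thm}[Existence]\label{thm:ex}
Assume {\rm(A1)--(A5)}. For every admissible $u_0$, equation \eqref{eq:main} has a renormalized entropy solution.
\end{thm}

\begin{thm}[Uniqueness]\label{thm:un}
Assume {\rm(A1)--(A5)}. If $u,v$ are renormalized entropy solutions with admissible data $u_0,v_0$, then for a.e.\ $t\in(0,T)$
\begin{equation}\label{eq:stab}
\E\|u(t)-v(t)\|_{L^1(D)}\le e^{36\lambda_*^2t}\,\E\|u_0-v_0\|_{L^1(D)}.
\end{equation}
In particular the solution is unique, and the estimate is a contraction when $\eta$ does not depend on $u$.
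\end{thm}

\begin{cor}\label{cor:main}
If in addition $a$ and $f'$ are bounded and $u_0\in L^2(\Omega\times D)$, then \eqref{eq:main} has exactly one entropy solution. In particular, the existence and uniqueness theorems of \cite{BMV} hold for every nondecreasing Lipschitz $\phi$, with no condition on $\sqrt{\phi'}$ and no restriction on the size of $\lambda^*$.
\end{cor}

\begin{rem}
Like \cite{BMV,DHV,GH}, we assume that the noise is Lipschitz in $x$, and we do not know how far this can be weakened for measurable $a$. For porous medium operators, \cite{DGG} allows H\"older dependence on $x$. We do not treat diffusions that are not locally bounded, nor the path regularity of solutions.
\end{rem}

\section{The viscous problem and its time discretization}\label{sec:visc}
By truncating and mollifying, choose bounded continuous $a_n$, and $f_n\in C^1$ with $f_n(0)=0$ and $f_n'$ bounded, such that $a_n\to a$ and $f_n'\to f'$ a.e., with uniform bounds on compact sets. Let
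\[
A_n=a_na_n^\top+n^{-1}\mathrm{Id},\qquad u_0^n=(-n)\vee u_0\wedge n,
\]
so that $\E\|u_0^n\|_{L^2}^2\le Cn$. Let $\sigma_n(x,\cdot)$ be the piecewise affine interpolant of $\sigma(x,\cdot)$ on $n^{-1}\mathbb Z$. It is Lipschitz in $r$, satisfies (A5), and converges uniformly to $\sigma$. We write $\cL_n$ for the operator $\cL$ with $\sigma_n$ in place of $\sigma$. Choose a partition $t_i=i\Delta t$ of $[0,T]$ with $\Delta t\le n^{-2}$ and $n\Delta t\|f_n'\|_\infty^2\le1$.

\subsection{Construction of approximate solutions}
\begin{lem}\label{lem:ell}
There is a universally measurable map $v\mapsto u$ from $L^2(D)$ to $H^1(D)$ such that $\|u\|_{H^1}\le C_n\|v\|_{L^2}$ and
\begin{equation}\label{eq:ell}
u-\Delta t\,\Div\big(A_n(u)\nabla u+f_n(u)\big)=v.
\end{equation}
\end{lem}
\begin{proof}
Write $f_n(r)=r\,b(r)$ with $b$ bounded and continuous. For $w\in H^1$ consider the linear problem $u-\Delta t\Div(A_n(w)\nabla u+b(w)u)=v$. It is coercive on $H^1$, uniformly in $w$, because $\Delta t|b||u||\nabla u|\le\frac12u^2+\frac{\Delta t}{2n}|\nabla u|^2$. So it has a unique solution, and $\|u\|_{H^1}\le C_n\|v\|_{L^2}$. By Rellich's theorem on bounded sets, the map $w\mapsto u$ is weakly continuous on the corresponding ball of $H^1$. The Schauder--Tychonoff theorem gives a fixed point.

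The set of pairs $(v,u)$ solving \eqref{eq:ell} is closed in $L^2\times H^1$. A Borel subset of a product of Polish spaces admits a universally measurable selection over its projection (Jankov--von Neumann, see \cite[Theorem 18.1]{Kec}). This gives the map.
\end{proof}

Define a c\`adl\`ag adapted process $w_n$ as follows. Set $w_n(0)=u^n_0$. On $[t_{i-1},t_i)$, let $w_n$ solve
\[
dw_n=\sigma_n(x,w_n)\,dW+\int_E\eta(x,w_n(t-);z)\,\tilde N(dz,dt),
\]
an equation with Lipschitz coefficients in $L^2(D)$. Put $v_i=w_n(t_i-)$, and let $w_n(t_i)=u_i$ be the solution of \eqref{eq:ell} with $v=v_i$. For $t\in(t_{i-1},t_i]$ set
\[
\bar u_n(t)=u_i,\qquad\G_n(t)=a_n(u_i)^\top\nabla u_i,\qquad\bar\varphi(t)=\varphi(t_i).
\]
Define a random nonnegative measure $q_n$ in the variables $(t,x,r)$ by
\[
\int\chi\,dq_n=\sum_{i\ge1}\int_D\Big(\int_{u_i}^{v_i}\chi(t_i,x,r)(v_i-r)\,dr+\Delta t\,\chi(t_i,x,u_i)\,A_n(u_i)\nabla u_i\cdot\nabla u_i\Big)dx.
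\]

Let $\beta\in C^2$ have bounded second derivative. Apply the It\^o--L\'evy formula to $\beta(w_n)\varphi$ on each $[t_{i-1},t_i)$, and test \eqref{eq:ell} with $\beta'(u_i)\varphi(t_i)$. Since $\beta'(u)(u-v)=\beta(u)-\beta(v)+\int_u^v\beta''(r)(v-r)\,dr$, summation over $i$ gives
\begin{equation}\label{eq:disc}
\cI_n(\beta,\varphi)=\int\varphi\,\beta''\,dq_n .
\end{equation}
Here $\cI_n$ is the expression \eqref{eq:I} for $\nu=\delta_{w_n(t-)}$ and the approximate data, except that the terms containing $f_\beta$ and $A_\beta$ are evaluated with $\bar u_n$ and $\bar\varphi$.

\subsection{\textit{A priori} bounds}
\begin{lem}\label{lem:apriori}
Let $\varepsilon_R=\E\int_D\Lambda_R(x,u_0)\,dx$, which tends to $0$ as $R\to\infty$. Then
\begin{gather}
\sup_t\E\int_D\gamma_R(w_n(t))\,dx+\E\int\gamma_R''\,dq_n\le C\varepsilon_R,\label{eq:ap1}\\
\sup_t\E\|w_n(t)\|_{L^2}^2+\sum_i\E\|u_i-v_i\|_{L^2}^2+\E\int_{\Pi_T}|\G_n|^2\le C\big(1+\E\|u_0^n\|_{L^2}^2\big).\label{eq:ap2}
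\end{gather}
Moreover $\bar u_n-w_n\to0$ in $L^2(\Omega\times\Pi_T)$.
\end{lem}
\begin{proof}
Let $\beta=\gamma_R$ or $\beta(r)=r^2$. Then $\beta'(u_i)\in H^1$ and $\int_Df_n(u_i)\cdot\nabla\beta'(u_i)\,dx=0$. The computation leading to \eqref{eq:disc}, without a test function, gives
\[
\E\int_D\beta(w_n(t))\,dx+\E\int_{[0,t]\times D\times\R}\beta''\,dq_n=\E\int_D\beta(u_0^n)\,dx+\E\int_0^t\!\!\int_D\cL_n\beta(x,w_n)\,dx\,ds .
\]
Now \eqref{eq:gam}, (A5) and Gronwall's lemma yield \eqref{eq:ap1} and \eqref{eq:ap2}. On $(t_{i-1},t_i)$ write $\bar u_n-w_n=(u_i-v_i)+(v_i-w_n)$. By \eqref{eq:ap2} and the It\^o isometry, $\E\int_{\Pi_T}|\bar u_n-w_n|^2\le Cn\Delta t\le C/n$.
\end{proof}

\section{Existence of entropy solution}\label{sec:ex}
\subsection{Reduction of Young measure valued solutions}
We use $\sP$ and $\sE$ for an auxiliary probability space. Let $X$ be an integrable random variable with tail function $Y(k)=\sP(X>k)$, and let $X'$ be an independent copy. Put
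\[
\cV(X)=\tfrac12\sE|X-X'|=\int_\R Y(1-Y)\,dk .
\]
This depends only on the law of $X$, and we use the same notation for laws. It vanishes exactly for Dirac masses. The following estimate is the core of the paper.

\begin{prop}\label{prop:main}
Assume {\rm(A1)--(A5)}. Every measure-valued solution satisfies, for a.e.\ $t$,
\[
\E\int_D\cV(\nu_{t,x})\,dx\le e^{36\lambda_*^2t}\,\E\int_D\cV(\nu^0_x)\,dx .
\]
\end{prop}

\subsubsection{Projection onto bounded densities}
Let $M\ge1$. Let $\mu\le M$ be a probability density with finite first moment and tail function $Z$. Let $V,V'$ have density $\mu$ and be independent of each other and of everything else. Define
\begin{equation}\label{eq:VM}
\cV_M(X)=\inf_\mu\Big\{\sE|X-V|-\tfrac12\sE|V-V'|\Big\}=\cV(X)+\inf_\mu\int_\R(Y-Z)^2\,dk .
\end{equation}
The two expressions agree because $\sE|X-V|=\int[Y(1-Z)+Z(1-Y)]\,dk$. The first one shows that $|\cV_M(X)-\cV_M(\tilde X)|\le\sE|X-\tilde X|$.

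\begin{lem}\label{lem:proj}
Let $X$ be bounded, with a bounded density $p$. The infimum in \eqref{eq:VM} is attained at a unique $\mu$, and there is a bounded open set $O$ with the following properties.
\begin{itemize}
\item[(a)] $\mu=M$ on $O$. Outside $O$, $Z=Y$, and $\mu=p$ a.e.
\item[(b)] Every component $I$ of $O$ satisfies $\int_I(Y-Z)\,dk=0$ and $\sP(X\in I)=M|I|$. In particular $|O|\le1/M$, and $\mu$ is supported within distance $1/M$ of the range of $X$.
\end{itemize}
Moreover, the map $Y\mapsto Z$ is a contraction for the supremum norm.
\end{lem}
\begin{proof}
Let $\Psi(k)=\int_0^kY+Mk^2/2$, let $\hat\Psi$ be its convex envelope, and let $O=\{\hat\Psi<\Psi\}$. The function $\hat\Psi$ is affine on each component of $O$, and these components are bounded because $\hat\Psi\ge Mk^2/2-|k|$. Outside $O$, $\hat\Psi$ is differentiable with $\hat\Psi'=\Psi'$. So $\hat\Psi\in C^1$.

Put $Z=\hat\Psi'-Mk$. Then $Z=Y$ outside $O$, and on each component $Z$ is the affine interpolant of $Y$, with slope $-M$. Since $Z+Mk$ is nondecreasing, $\mu=-Z'$ is a probability density bounded by $M$, and (a) holds. Part (b) follows because $\Psi-\hat\Psi$ and $Y-Z=(\Psi-\hat\Psi)'$ vanish at the endpoints of $I$. For any competitor $\tilde\mu$ with tail $\tilde Z$,
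\[
\int(Y-Z)(\tilde Z-Z)\,dk=\int_O(\Psi-\hat\Psi)(\tilde\mu-M)\,dk\le0 ,
\]
so $\mu$ is the unique minimizer. The last assertion follows from the classical formula for the slope of a convex envelope,
\[
Z(k)+Mk=\sup_{s<k}\ \inf_{s'>k}\ \frac{\Psi(s')-\Psi(s)}{s'-s}.\qedhere
\]
\end{proof}

From now on $\mu$, $Z$, $V$, $V'$ refer to this minimizer. Since $\int|Y-Z|\le1/M$,
\begin{equation}\label{eq:close}
\cV(X)\le\cV_M(X)\le\cV(X)+1/M,\qquad\sE|X-V|\le2\cV(X)+1/M .
\end{equation}
Define $\pi(k)=k+Z(k)/M$. This map is nondecreasing, $1$-Lipschitz and constant on each component of $O$, and $|\pi(k)-k|\le1/M$. By Lemma \ref{lem:proj}, $\pi(X)$ and $\pi(V)$ have the same law.

The next lemma measures the effect of a displacement of $X$. It will control both noises. For an integrable $H$, possibly dependent on $X$, put
\[
\Delta(H)=\cV_M(X+H)-\cV_M(X)-\sE\big[(1-2Z(X))H\big].
\]

\begin{lem}\label{lem:disp}
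Let $X$ be as in Lemma \ref{lem:proj}, let $h:\R\to\R$ be continuous, and let $\hat h=h\circ\pi$. Then, with $0/0=0$,
\[
\Delta(H)\le4M\,\sE|H-\hat h(X)|^2+\sE\frac{|\hat h(X)-\hat h(V)|^2}{|X-V|}+\frac2M\,\sE\frac{|\hat h(V)-\hat h(V')|^2}{|\pi(V)-\pi(V')|^2}.
\]
If $h$ is $\frac12$-Lipschitz, the last two terms can be omitted.
\end{lem}
\begin{proof}
We would like to use $V_1=V+\hat h(V)$ as a competitor for $X+H$, but its density may exceed $M$. We therefore rearrange it. Put $\xi=\pi(V)+\hat h(V)$, so that $V_1=\xi-Z(V)/M$. Primes denote the same variables built from $V'$. Order the pairs $(\xi,V)$ lexicographically, and let
\[
\Xi=\sP\big((\xi',V')>(\xi,V)\,\big|\,V\big),\qquad V_2=\xi-\Xi/M .
\]
Since $V$ has no atoms, $\Xi$ is uniform on $[0,1]$. If $(\xi,V)<(\xi',V')$, then $V_2'-V_2\ge(\Xi-\Xi')/M\ge0$. Hence $V_2$ has a density bounded by $M$.

The pairs $(\xi,V)$ and $(\xi',V')$ are ordered in the same way as $V$ and $V'$, except possibly on the event
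\[
\mathcal A=\big\{|\hat h(V)-\hat h(V')|\ge|\pi(V)-\pi(V')|>0\big\}.
\]
As $Z(V)=\sP(V'>V\,|\,V)$, we get $\sE|V_2-V_1|\le\sP(\mathcal A)/M$. Using $V_2$ in \eqref{eq:VM},
\[
\cV_M(X+H)\le\sE|X+H-V_1|-\tfrac12\sE|V_1-V_1'|+\frac2M\sP(\mathcal A).
\]

Apply the inequalities $0\le|s+b|-|s|-b\sgn s\le2(|b|-|s|)^+$ with $s=X-V$ and with $s=V-V'$. They give
\begin{align*}
\sE|X+H-V_1|&\le\sE|X-V|+\sE[(1-2Z(X))H]-\sE[(2Y(V)-1)\hat h(V)]\\
&\qquad+2\,\sE\big(|H-\hat h(V)|-|X-V|\big)^+,\\
\tfrac12\sE|V_1-V_1'|&\ge\tfrac12\sE|V-V'|+\sE[(1-2Z(V))\hat h(V)].
\end{align*}
In the difference, the terms linear in $\hat h$ add up to $2\int(Z-Y)\hat h\mu\,dk$. This is zero by Lemma \ref{lem:proj}, because $\hat h\mu$ is constant on each component of $O$. Therefore
\[
\Delta(H)\le2\,\sE\Big(|H-\hat h(X)|-\frac{|X-V|}2\Big)^++2\,\sE\Big(|\hat h(X)-\hat h(V)|-\frac{|X-V|}2\Big)^++\frac2M\sP(\mathcal A).
\]
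In the first term, integrate first in $V$, using $\mu\le M$ and $\int_\R(b-|s|/2)^+ds=2b^2$. In the second use $2(b-s/2)^+\le b^2/s$, and in the third use Chebyshev's inequality. The second and third terms vanish if $h$ is $\frac12$-Lipschitz.
\end{proof}

\subsubsection{The regularized process}
Let $\nu$ be a measure-valued solution. Fix a dyadic $R\ge8$ and write $\cT$ for $\cT_R$ until the end of the proof of Proposition \ref{prop:main}. Fix $\alpha,\kappa\in(0,1)$, a small $\delta>0$ with
\[
M:=\kappa\delta^{-2}\ge3,
\]
and $0<\vartheta\le1/M$. We shall let $\vartheta,\delta,\kappa,\alpha\to0$ and $R\to\infty$, in this order and along sequences.

Let $\rho_\vartheta$ and $\varrho_\delta$ be standard even mollifiers on $\R$ and $D$, with supports of radius $\vartheta$ and $\delta$. Put $\beta_\vartheta=|\cdot|*\rho_\vartheta$. Let $\psi(x)=\exp(1-\sqrt{1+\alpha^2|x|^2})$ if $D=\R^d$, and $\psi=1$ on the torus. Then $\psi$ is integrable, $\psi\le1$, $|\nabla\psi|+|\nabla^2\psi|\le C\alpha\psi$ and $\psi*\varrho_\delta\le C\psi$.

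For given $(\omega,t,x)$, let $(y,\zeta)$ have the law $\varrho_\delta(x-y)\,\nu_{t,y}(d\zeta)\,dy$ under $\sP$, and let $\Theta$ be independent with density $\rho_\vartheta$. Set
\[
U=\cT(\zeta),\qquad X=U+\Theta,\qquad\tilde\G=\cT'(\zeta)\,\G(t,y,\zeta),\qquad F(v)=\sP(U>v).
\]
Let $Y,p,Z,\mu,\pi$ be associated with $X$ as above. Thus $Y=\rho_\vartheta*F$ and $p(k)=\sE\rho_\vartheta(k-U)$. With $\nabla=\nabla_x$, Lemma \ref{lem:proj} gives
\begin{equation}\label{eq:grad}
|\nabla F|+|\nabla Y|+|\nabla Z|\le C/\delta .
\end{equation}
For $v=\cT(r)$ with $|r|<2R$, define
\[
\mathsf f(v)=f'(r),\quad\mathsf a(v)=a(r),\quad\tilde\sigma(x,v)=\cT'(r)\sigma(x,r),\quad\tilde\eta(x,v;z)=\cT'(r)\eta(x,r;z),
\]
and let these functions vanish for all other $v$. The functions $\mathsf f$, $\mathsf a$ and $\mathsf A=\mathsf a\mathsf a^\top$ are bounded by $C_R$. Take $\theta=\chi(\cT)\cT'$ in \eqref{eq:chain} and change variables. This gives
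\begin{equation}\label{eq:chain2}
\int\chi(v)\,\mathsf a(v)^\top\nabla F(v)\,dv=\sE\big[\chi(U)\tilde\G\big]
\end{equation}
for continuous $\chi$. Since this is an identity between finite measures, it holds for all bounded Borel $\chi$.

Let $J=[-2R-3,2R+3]$ and $\HH=H^1(J)$. Fix $x$, and consider the $\HH$-valued process
\[
B_t(k)=\sE|X-k|=\sE\beta_\vartheta(U-k).
\]
Define $X^0$ and $B^0$ in the same way from $\nu^0$. We use \eqref{eq:ren} with $\beta=\beta_\vartheta(\cdot-k)$ and the test function $\varphi_1(t)\varrho_\delta(x-y)$. It suffices to take countably many $k$ and $\varphi_1$. We find that almost surely, outside a null set of times, for every $k\in J$ the function
\begin{equation}\label{eq:mono}
t\mapsto B_t-\int_0^t(b_1+b_2)\,ds-\int_0^t\Sigma\,dW-\int_0^t\!\!\int_EQ(z)\,\tilde N(dz,ds)-\fm^x([0,t])
\end{equation}
is nonincreasing and bounded above by $B^0$. Here $\fm^x(dt)=\int_D\varrho_\delta(x-y)\,\fm_R(dt,dy)$ and, with $H_z=\cT(\zeta+\eta(y,\zeta;z))-U$,
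\begin{align*}
b_1(k)&=\int\beta_\vartheta'(v-k)\big[\mathsf f\cdot\nabla F+\Div(\mathsf A\nabla F)\big](v)\,dv-2\,\sE\big[\rho_\vartheta(k-U)|\tilde\G|^2\big],\\
b_2(k)&=\sE\,\cL\big(\beta_\vartheta(\cT-k)\big)(y,\zeta),\\
\Sigma_i(k)&=\sE\big[\beta_\vartheta'(U-k)\,\tilde\sigma_i(y,U)\big],\qquad Q(z)(k)=\sE|X+H_z-k|-B(k).
\end{align*}
For fixed parameters, $B$, $b_2$, $\sum_i\|\Sigma_i\|^2_\HH$ and $\int_E\|Q\|^2_\HH\,dm$ are bounded, and $\E\int_0^T\|b_1\|_\HH\,dt<\infty$.

Let $\Phi$, $\cR$ and $\Gamma$ be the functionals on $\HH$ defined in the appendix. By Lemma \ref{lem:proj}(b),
\begin{equation}\label{eq:Phi}
\Phi\big(\sE|\tilde X-\cdot\,|\big)=\cV_M(\tilde X)\qquad\text{if $\tilde X$ has a bounded density and $|\tilde X|\le2R+2$.}
\end{equation}
In particular $\Phi(B)=\cV_M(X)$ and $\Phi'(B)=\mu$. Theorem \ref{thm:ito} now gives, for a.e.\ $t$,
\begin{equation}\label{eq:master}
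\E\,\cV_M(X_{t,x})\le\E\,\cV_M(X^0_x)+\E\,\fm^x([0,T))+\E\int_0^t(\mathcal D+\mathcal N)\,ds,
\end{equation}
where
\[
\mathcal D=\int b_1\mu\,dk,\qquad\mathcal N=\int b_2\mu\,dk+\Gamma(B,\Sigma)+\int_E\cR(B,Q(z))\,m(dz).
\]

\subsubsection{The flux and diffusion terms}
\begin{lem}\label{lem:pde}
With $o_\vartheta(1)\to0$ as $\vartheta\to0$,
\begin{align*}
\E\int_0^t\!\!\int_D\psi\,\mathcal D\le{}&C_R\,\alpha\,\E\int_0^t\!\!\int_D\psi\,\cV(X)+C_{R,\alpha}\frac\delta\kappa+o_\vartheta(1)\\
&+\frac{C_R}\kappa\,\E\int_{\Pi_T}\psi\,\big\langle\nu,\one_{\{0<|\cT'\G|<C_R\delta/\kappa\}}\big\rangle .
\end{align*}
\end{lem}
\begin{proof}
Let $\mathbf w=\rho_\vartheta*(\mathsf A\nabla F)$ and $\mathsf n(k)=\sE[\rho_\vartheta(k-U)|\tilde\G|^2]$. We have $\beta_\vartheta'*\mu=\rho_\vartheta*(1-2Z)$. An integration by parts in $x$ therefore gives
\begin{equation}\label{eq:D}
\int_D\psi\,\mathcal D\,dx=\iint(1-2Z)\big[\psi\,\rho_\vartheta*(\mathsf f\cdot\nabla F)-\nabla\psi\cdot\mathbf w\big]\,dk\,dx+2\iint\psi\,\big[\nabla Z\cdot\mathbf w-\mu\,\mathsf n\big]\,dk\,dx.
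\end{equation}
Consider the three functions
\[
\rho_\vartheta*(\mathsf f\cdot\nabla F)-\mathsf f\cdot\nabla Y,\qquad\mathbf w-\mathsf A\nabla Y,\qquad\nabla Y\cdot\mathbf w-\big|\rho_\vartheta*(\mathsf a^\top\nabla F)\big|^2 .
\]
They are supported in $k\in J$ and bounded uniformly in $\vartheta$. By Lebesgue's differentiation theorem they tend to zero a.e.\ as $\vartheta\to0$. So their contributions are $o_\vartheta(1)$.

In the first integral of \eqref{eq:D}, replace $Z$ by $Y$. By \eqref{eq:grad} and $|O|\le1/M$, this costs at most $C_{R,\alpha}/(\delta M)=C_{R,\alpha}\delta/\kappa$. Since $(1-2Y)\nabla Y=\nabla(Y(1-Y))$, what remains is, up to $o_\vartheta(1)$,
\[
\iint Y(1-Y)\big[\mathsf A:\nabla^2\psi-\mathsf f\cdot\nabla\psi\big]\,dk\,dx\le C_R\,\alpha\int_D\psi\,\cV(X)\,dx .
\]

We split the second integral of \eqref{eq:D} in two. Both $Y$ and $Z$ are Lipschitz in $(x,k)$. Hence $\nabla Z=\nabla Y$ and $\mu=p$ a.e.\ on $\{Z=Y\}$. By \eqref{eq:chain2} and the Cauchy--Schwarz inequality,
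\[
\big|\rho_\vartheta*(\mathsf a^\top\nabla F)\big|^2=\big|\sE[\rho_\vartheta(k-U)\tilde\G]\big|^2\le p\,\mathsf n .
\]
So the set $\{Z=Y\}$ contributes at most $o_\vartheta(1)$.

On $\{Z\ne Y\}$ we have $\mu=M$. By \eqref{eq:chain2}, $\mathbf w(k)=\sE[\rho_\vartheta(k-U)\,\mathsf a(U)\tilde\G]$. Hence, by \eqref{eq:grad},
\begin{align*}
\nabla Z\cdot\mathbf w-\mu\,\mathsf n&\le\sE\Big[\rho_\vartheta(k-U)\Big(\frac{C_R}\delta|\tilde\G|-\frac\kappa{\delta^2}|\tilde\G|^2\Big)\Big]\\
&\le\frac{C_R^2}{4\kappa}\,\sE\Big[\rho_\vartheta(k-U)\,\one_{\{0<|\tilde\G|<C_R\delta/\kappa\}}\Big].
\end{align*}
Integrate in $k$ and $x$, and use $\psi*\varrho_\delta\le C\psi$.
\end{proof}

\subsubsection{The noise terms}
\begin{lem}\label{lem:noise}
$\mathcal N\le36\lambda_*^2\,\cV(X)+C_R\,\kappa+C\big(\varpi(3/M)+1/M\big)+C\,\sE\Lambda_R(y,\zeta)$.
\end{lem}
\begin{proof}
\emph{Step 1: the truncated coefficients.} Let $v=\cT(r)$ and $v'=\cT(s)$ with $|r|,|s|\le2R$, and suppose $\cT'(r)\le\cT'(s)$. The shape of $\cT'$ gives $\cT'(r)|r-s|\le|v-v'|$. Moreover
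\[
|\cT'(r)-\cT'(s)|^2\le|\cT'(r)^2-\cT'(s)^2|\le2\|\cT''\|_\infty|v-v'|\le\frac CR|v-v'|,
\]
and the left side vanishes if $|v|,|v'|\le R$. Write
\[
\tilde\eta(x,v)-\tilde\eta(x,v')=\cT'(r)\big(\eta(x,r)-\eta(x,s)\big)+\big(\cT'(r)-\cT'(s)\big)\eta(x,s),
\]
and likewise for $\sigma$. Using (A3) and $\|\sigma(x,s)\|+\|\eta(x,s)\|\le CR$, we obtain
\begin{equation}\label{eq:hold}
\begin{aligned}
\|\tilde\eta(x,v)-\tilde\eta(x,v')\|^2&\le2\lambda_*^2|v-v'|^2+CR\,|v-v'|\,\one_{\{|v|\vee|v'|>R\}},\\
\|\tilde\sigma(x,v)-\tilde\sigma(x,v')\|^2&\le|v-v'|\,\varpi(|v-v'|)+CR\,|v-v'|\,\one_{\{|v|\vee|v'|>R\}}.
\end{aligned}
\end{equation}
These bounds extend to all $v,v'\in\R$, since $\tilde\eta$ and $\tilde\sigma$ vanish for $|v|\ge\cT(2R)$.

Let $h^\eta$ and $h^\sigma$ be the piecewise affine interpolants of $\tilde\eta(x,\cdot)$ and $\tilde\sigma(x,\cdot)$ on $M^{-1}\mathbb Z$. We have $|\pi(X)-U|\le2/M$, so $h^\eta(\pi(X))$ and $h^\sigma(\pi(X))$ are convex combinations of values taken within distance $3/M$ of $U$. Also $|x-y|\le\delta$ and $M\delta^2=\kappa$. Thus (A4) and \eqref{eq:hold} give
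\begin{equation}\label{eq:int1}
\begin{aligned}
&M\,\sE\|\tilde\eta(y,U)-h^\eta(\pi(X))\|^2+M\,\sE\|\tilde\sigma(y,U)-h^\sigma(\pi(X))\|^2\\
&\qquad\le C_R\,\kappa+C\big(\varpi(3/M)+1/M\big)+CR\,\sP(|U|>R-1).
\end{aligned}
\end{equation}
We also have
\begin{equation}\label{eq:int2}
\|h^\eta(v)-h^\eta(v')\|^2\le18\lambda_*^2|v-v'|^2+CR\min\big(|v-v'|,M|v-v'|^2\big)\one_{\{|v|\vee|v'|>R-1\}}.
\end{equation}
For $|v-v'|\le1/M$ this follows by bounding the slopes of $h^\eta$ with \eqref{eq:hold}. For $|v-v'|>1/M$, the difference is a convex combination of increments of $\tilde\eta(x,\cdot)$ over distances at most $3|v-v'|$.

\emph{Step 2: splitting $\mathcal N$.} Note that $\int\beta_\vartheta'(U-k)\mu(k)\,dk$ and $\frac12\int\beta_\vartheta''(U-k)\mu(k)\,dk$ are the averages over $\Theta$ of $1-2Z(X)$ and $\mu(X)$. Expanding $b_2$ and using \eqref{eq:Phi}, we get $\mathcal N=\mathcal N_1+\mathcal N_2+\mathcal N_3$ with
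\begin{align*}
\mathcal N_1&=\tfrac12\sE\big[(1-2Z(X))\,\cT''(\zeta)\|\sigma(y,\zeta)\|^2\big],\\
\mathcal N_2&=\Gamma(B,\Sigma)+\sE\big[\mu(X)\|\tilde\sigma(y,U)\|^2\big],\\
\mathcal N_3&=\int_E\Big\{\cV_M(X+H_z)-\cV_M(X)-\sE\big[(1-2Z(X))\,\tilde\eta(y,U;z)\big]\Big\}\,m(dz).
\end{align*}
By \eqref{eq:tail}, $\mathcal N_1\le C\,\sE\Lambda_R$ and $R\,\sP(|U|>R-2)\le C\,\sE\Lambda_R$.

\emph{Step 3: the Brownian part.} For $w\in\R^l$ put $H=\sum_{i\le l}w_i\tilde\sigma_i(y,U)$, which is bounded. Define $\Sigma_w=\sum_{i\le l}w_i\Sigma_i$ and $h_w=\sum_{i\le l}w_ih^\sigma_i$. As $s\to0$, uniformly in $k$,
\[
\sE|X+sH-k|=B(k)+s\Sigma_w(k)+\tfrac12s^2\,\sE[\beta_\vartheta''(U-k)H^2]+O(s^3).
\]
Since $\Phi$ is $C^1$ on $\HH$ and Lipschitz for the supremum norm, \eqref{eq:Phi} gives
\[
\cR(B,s\Sigma_w)+s^2\,\sE[\mu(X)H^2]=\Delta(sH)+o(s^2).
\]
For small $s$ the function $sh_w$ is $\frac12$-Lipschitz. Lemma \ref{lem:disp} then gives $\Delta(sH)\le4Ms^2\,\sE|H-h_w(\pi(X))|^2$.

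By concavity of $\cR(B,\cdot)$ and Jensen's inequality, $\Gamma(B,\Sigma)$ does not decrease if we discard the modes $i>l$. Average the last estimate over a standard Gaussian $w$, using Fatou's lemma and $\cR\le0$. Letting $l\to\infty$, we find
\[
\mathcal N_2\le4M\,\sE\|\tilde\sigma(y,U)-h^\sigma(\pi(X))\|^2,
\]
which is controlled by \eqref{eq:int1}.

\emph{Step 4: the jumps.} Since $\cV_M$ is $1$-Lipschitz, \eqref{eq:tail} allows us to replace $H_z$ by $\tilde\eta(y,U;z)$ at the cost $C\,\sE\Lambda_R$. Apply Lemma \ref{lem:disp} with $h=h^\eta(\cdot\,;z)$ and integrate in $z$. The first term is controlled by \eqref{eq:int1}. For the other two, use \eqref{eq:int2}, the bound $|\pi(X)-\pi(V)|\le|X-V|$, and the equality in law of $\pi(X)$ and $\pi(V)$. Their sum is at most
\[
18\lambda_*^2\,\sE|X-V|+36\lambda_*^2/M+CR\,\sP(|\pi(X)|>R-1).
\]
The last probability is at most $\sP(|U|>R-2)$. We conclude with \eqref{eq:close}.
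\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main}]
Let $\tilde\nu$ and $\tilde\nu^0$ be the images of $\nu$ and $\nu^0$ under $\cT_R$, and put
\[
e(t)=\E\int_D\psi\,\cV(\tilde\nu_{t,x})\,dx,\qquad\epsilon_R=\E\,\fm_R(\Pi_T)+\E\int_{\Pi_T}\langle\nu,\Lambda_R\rangle .
\]
The function $e$ is bounded, and $\epsilon_R\to0$ by Definition \ref{def:ren} and dominated convergence. Multiply \eqref{eq:master} by $\psi$, integrate in $x$, and insert Lemmas \ref{lem:pde} and \ref{lem:noise}.

Let $\vartheta\to0$ and then $\delta\to0$, so that $M\to\infty$. The function $Y$ converges to the tail function of $\tilde\nu_{t,x}$ in $L^1(\psi\,dx\,dk\,dP)$. By \eqref{eq:close}, both $\E\int\psi\,\cV_M(X)$ and $\E\int\psi\,\cV(X)$ converge to $e(t)$, and the same holds for the initial data. The last term in Lemma \ref{lem:pde} tends to zero: the sets $\{0<|\cT'\G|<C_R\delta/\kappa\}$ decrease to the empty set, and the measure $\psi\,\nu_{t,x}(dr)\,dx\,dt\,dP$ is finite.

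Now let $\kappa\to0$. Since $\cT_R$ is $1$-Lipschitz, $\cV(\tilde\nu^0)\le\cV(\nu^0)$. Thus, for a.e.\ $t$,
\[
e(t)\le\E\int_D\cV(\nu^0_x)\,dx+C\epsilon_R+\big(36\lambda_*^2+C_R\,\alpha\big)\int_0^te(s)\,ds ,
\]
with $C$ independent of $\alpha$ and $R$. Apply Gronwall's lemma. Finally let $\alpha\to0$ and then $R\to\infty$, using Fatou's lemma.
\end{proof}

\subsection{Existence of entropy solution}
\begin{proof}[Proof of Theorem \ref{thm:ex}]
\emph{Step 1: the Young measure.} By \eqref{eq:ap1} and the compactness theorem for Young measures (see \cite{DV,BKM}), a subsequence of $w_n(t-)$ generates a predictable Young measure $\nu$. That is, $h(x,w_n)\rightharpoonup\langle\nu,h(x,\cdot)\rangle$ weakly-$*$ in $L^\infty(\Omega\times\Pi_T)$ for every bounded continuous $h$. By Lemma \ref{lem:apriori}, $\bar u_n$ generates the same Young measure, and Definition \ref{def:ren}(1) holds.

\emph{Step 2: the chain rule.} Let $\mathcal S$ be the linear span of the functions $\chi=\one_{\Omega_0}\varphi(t,x)\theta(r)\mathbf e$, where $\Omega_0\in\mathcal F$, $\varphi\in C_c^\infty(\Pi_T)$, $\theta\in C_c(\R)$ and $\mathbf e\in\R^d$. For such $\chi$, we have $\theta(\bar u_n)\G_n=\Div(a_n)_\theta(\bar u_n)$, and $(a_n)_\theta\to a_\theta$ uniformly. Hence
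\[
L(\chi):=\lim_n\E\int_{\Pi_T}\chi(\bar u_n)\cdot\G_n=-\E\,\one_{\Omega_0}\int_{\Pi_T}\nabla\varphi\cdot\langle\nu,a_\theta\rangle\mathbf e .
\]
By \eqref{eq:ap1}, $\E\int_{\Pi_T}\gamma_1''(\bar u_n)|\G_n|^2\le C$. The Cauchy--Schwarz inequality gives
\[
|L(\chi)|^2\le C\,\E\int_{\Pi_T}\langle\nu,|\chi|^2/\gamma_1''\rangle,\qquad\chi\in\mathcal S .
\]
By the Riesz theorem, $L(\chi)=\E\int_{\Pi_T}\langle\nu,\chi\cdot\G\rangle$ for some $\G$ with $\E\int_{\Pi_T}\langle\nu,\gamma_1''|\G|^2\rangle<\infty$. This proves Definition \ref{def:ren}(2).

Let $\chi_0=\one_{\Omega_0}\varphi\theta\ge0$ be a scalar product of the same kind. Use $|\G_n|^2\ge2\chi\cdot\G_n-|\chi|^2$ with $\chi\in\mathcal S$, pass to the limit, and let $\chi$ approximate $\G$. This gives
\begin{equation}\label{eq:lsc}
\liminf_n\E\int_{\Pi_T}\chi_0(\bar u_n)|\G_n|^2\ge\E\int_{\Pi_T}\langle\nu,\chi_0|\G|^2\rangle .
\end{equation}

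\emph{Step 3: the entropy inequality.} Let $\fm_R^n$ be the $(t,x)$-marginal of $|\cT_R''|\,q_n$ on $\Pi_T$. By \eqref{eq:gam} and \eqref{eq:ap1}, $\E\,\fm_R^n(\Pi_T)\le C\varepsilon_R$. For $\beta$ and $\varphi$ as in Definition \ref{def:ren}(3), identity \eqref{eq:disc} gives
\begin{equation}\label{eq:disc2}
\cI_n(\beta\circ\cT_R,\varphi)\ge\int_{\Pi_T}\bar\varphi\,\beta''(\cT_R(\bar u_n))\,|\cT_R'(\bar u_n)\G_n|^2-\int_{\Pi_T}\varphi\,d\fm_R^n .
\end{equation}
The functions of $r$ in $\cI_n$ converge uniformly to the bounded continuous functions in $\cI_\nu$. Stochastic integration is a bounded linear map, hence weakly continuous. Therefore $\cI_n(\beta\circ\cT_R,\varphi)\rightharpoonup\cI_\nu(\beta\circ\cT_R,\varphi)$ in $L^2(\Omega)$, with $\nu^0=\delta_{u_0}$. In the first term on the right of \eqref{eq:disc2}, replacing $\bar\varphi$ by $\varphi$ costs $O(\Delta t)$ in $L^1(\Omega)$.

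For the measures we use Koml\'os' theorem \cite{Kom}: a bounded sequence in $L^1(\Omega)$ has a subsequence such that the Ces\`aro means of all its further subsequences converge a.s.\ to one integrable limit. Apply it diagonally to $\fm_R^n(\Pi_T)$ and to the integrals of countably many test functions. Along a subsequence, for every dyadic $R$, the Ces\`aro means $\bar\fm_R^n$ then have a.s.\ bounded mass and converge vaguely a.s.\ to a random measure $\fm_R$. By Fatou's lemma, $\E\,\fm_R(\Pi_T)\le C\varepsilon_R$.

Let $\Omega_0$ be an event on which $\sup_n\bar\fm_R^n(\Pi_T)$ is bounded. Integrate \eqref{eq:disc2} over $\Omega_0$, take Ces\`aro means, and pass to the limit using \eqref{eq:lsc}. We obtain \eqref{eq:ren} integrated over $\Omega_0$. Such events exhaust $\Omega$ and are stable under taking subevents, so \eqref{eq:ren} holds a.s.

\emph{Step 4: reduction.} We have shown that $\nu$ is a measure-valued solution with datum $\delta_{u_0}$. By Proposition \ref{prop:main}, $\nu=\delta_u$ a.e., where $u=\langle\nu,r\rangle$ is predictable. This $u$ is a renormalized entropy solution.
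\end{proof}

\section{Uniqueness of entropy solution}\label{sec:un}
\begin{proof}[Proof of Theorem \ref{thm:un}]
Let $\G_u$ and $\G_v$ be the fields associated with $u$ and $v$, and put $\nu=\frac12(\delta_u+\delta_v)$. Where $u\ne v$, define $\G=\G_u$ at $r=u$ and $\G=\G_v$ at $r=v$. Where $u=v$, define $\G=\frac12(\G_u+\G_v)$. Then \eqref{eq:chain} holds. The functional $\cI_\nu$ is affine in $(\nu,\nu^0)$ and $|\cdot|^2$ is convex, so \eqref{eq:ren} holds with the average of the two measures $\fm_R$. Thus $\nu$ is a measure-valued solution with datum $\frac12(\delta_{u_0}+\delta_{v_0})$. Since $\cV(\nu)=\frac14|u-v|$, Proposition \ref{prop:main} gives \eqref{eq:stab}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
\emph{Existence.} The bound \eqref{eq:ap2} is now uniform in $n$. Together with \eqref{eq:lsc}, it shows that the solution of Theorem \ref{thm:ex} satisfies $\sup_t\E\|u(t)\|^2_{L^2}<\infty$, after modification on a null set of times, and $\G\in L^2(\Omega\times\Pi_T)$. Letting $\theta\uparrow1$ in \eqref{eq:chain} gives $\G=\Div a_1(u)$.

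Let $\beta$ be as in Definition \ref{def:ent}, normalized so that $|\beta'|\le1$. The functions $\beta\circ\cT_R$ agree with $\beta$ on $[-R,R]$ and have uniformly bounded first and second derivatives. We may therefore let $R\to\infty$ in \eqref{eq:ren} by dominated convergence. So $u$ is an entropy solution.

\emph{Uniqueness.} By Theorem \ref{thm:un}, it suffices to show that every entropy solution $u$ is a renormalized one. Let $c$ be the constant in \eqref{eq:gam}. The linear functional $\varphi\mapsto c\,\cI_u(\gamma_R,\varphi)$ is a.s.\ nonnegative for each $\varphi\ge0$. The Riesz theorem, applied on a countable dense family of test functions, represents it by a random measure $\fm_R$. Take expectations and let $\varphi\uparrow1$ through functions that are nonincreasing in $t$. Since $|f_{\gamma_R}(u)|+|A_{\gamma_R}(u)|\le Cu^2$ is integrable, we get
\[
\E\,\fm_R(\Pi_T)\le c\,\E\int_D\gamma_R(u_0)\,dx+C\,\E\int_{\Pi_T}\Lambda_R(x,u)\,dx\,dt\longrightarrow0 .
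\]

If $\beta$ is convex and $|\beta'|\le1$, then $(\beta\circ\cT_R+c\gamma_R)''\ge\beta''(\cT_R)(\cT_R')^2\ge0$. So, up to an additive constant, $\beta\circ\cT_R+c\gamma_R$ is an admissible entropy in Definition \ref{def:ent}. Its entropy inequality implies \eqref{eq:ren}.

The assertion about \cite{BMV} follows from Remark \ref{rem:iso}, because the hypotheses made there on $\eta$ imply (A3)--(A5).
\end{proof}

\appendix
\section{A weak It\^o--L\'evy inequality}
Let $J=[-L,L]$ with $2LM\ge1$, and let $\HH=H^1(J)$. For $B\in\HH$ define
\[
\Phi(B)=\min_\mu\Big\{\int_JB\mu\,dk-\frac12\iint_{J^2}|k-k'|\,\mu(k)\mu(k')\,dk\,dk'\Big\},
\]
where $\mu$ runs over the probability densities on $J$ that are bounded by $M$. In terms of the tail function $Z$ of $\mu$, the expression in braces is $B(-L)+\int_J(Z^2-(1-B')Z)\,dk$. So the optimal $Z$ is the projection of $(1-B')/2$ onto a closed convex subset of $L^2(J)$. The minimizer $\mu_B$ is therefore unique, and $B\mapsto\mu_B\in\HH^*$ is bounded and Lipschitz.

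It follows that $\Phi$ is concave and $C^1$, with $\Phi'(B)=\mu_B$. It is also nondecreasing and commutes with the addition of constants. The remainder
\[
\cR(B,h)=\Phi(B+h)-\Phi(B)-\int_Jh\mu_B\,dk
\]
is nonpositive and concave in $h$, and it satisfies
\begin{equation}\label{eq:R}
|\cR(B,h)-\cR(B,h')|\le C\|h-h'\|_\HH\big(\|h\|_\HH+\|h'\|_\HH\big).
\end{equation}
For deterministic $B\in\HH$ and $\Sigma\in\ell^2(\HH)$ put
\[
\Gamma(B,\Sigma)=\limsup_{\tau\to0}\frac1\tau\,\E\,\cR\Big(B,\sum_i\Sigma_iW_i(\tau)\Big).
\]
Here and below, $\tau$ runs through the sequence $1/j$.

\begin{thm}\label{thm:ito}
Let $B$, $\Sigma$, $Q$ be bounded predictable processes with values in $\HH$, $\ell^2(\HH)$ and $L^2(E,m;\HH)$. Let $B^0$ be a bounded $\HH$-valued random variable, let $b\in L^1(\Omega\times(0,T);\HH)$, and let $\fm$ be a random nonnegative measure on $[0,T)$ with integrable mass. Put $\mathcal M_t=\int_0^t\Sigma\,dW+\int_0^t\int_EQ\,\tilde N(dz,ds)$. Suppose that almost surely, outside a null set of times,
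\[
t\mapsto B_t-\int_0^tb\,ds-\mathcal M_t-\fm([0,t])
\]
is nonincreasing and bounded above by $B^0$, pointwise on $J$. Then, for a.e.\ $t$,
\[
\E\Phi(B_t)\le\E\Phi(B^0)+\E\,\fm([0,T))+\E\int_0^t\Big[\int_Jb\,\mu_{B}\,dk+\Gamma(B,\Sigma)+\int_E\cR(B,Q(z))\,m(dz)\Big]ds .
\]
\end{thm}
\begin{proof}
Let $\tilde B_s=B_s+\mathcal M_{s+\tau}-\mathcal M_s$. By monotonicity and concavity of $\Phi$, for a.e.\ $(\omega,s)$,
\[
\Phi(B_{s+\tau})\le\Phi(\tilde B_s)+\int_J\Big(\int_s^{s+\tau}b\,dr\Big)\mu_{\tilde B_s}\,dk+\fm((s,s+\tau]).
\]
Since $\mu_{B_s}$ is $\mathcal F_s$-measurable, $\E\Phi(\tilde B_s)=\E\Phi(B_s)+\E\,\cR(B_s,\mathcal M_{s+\tau}-\mathcal M_s)$. Take expectations, divide by $\tau$, and integrate over $s\in(0,t)$, where $t$ is a Lebesgue point of $\E\Phi(B_\cdot)$. The bound by $B^0$ gives
\[
\limsup_{\tau\to0}\frac1\tau\int_0^\tau\E\Phi(B_s)\,ds\le\E\Phi(B^0)+\E\,\fm(\{0\}).
\]
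The increments of $\fm$ contribute at most $\E\,\fm((0,T))$. The drift term converges to $\E\int_0^t\int_Jb\mu_B$, because $\tau^{-1}\int_s^{s+\tau}b\to b_s$ in $L^1$ and $\mu_{\tilde B_s}\to\mu_{B_s}$ boundedly in measure.

It remains to bound $\tau^{-1}\int_0^t\E\,\cR(B_s,\mathcal M_{s+\tau}-\mathcal M_s)\,ds$. Freeze the integrands $\Sigma$ and $Q$ at time $s$ on the interval $(s,s+\tau]$. By \eqref{eq:R}, the It\^o isometry and the continuity of translations in $L^2$, this changes the expression by $o(1)$. Condition on $\mathcal F_s$ and use Fatou's lemma, recalling that $\cR\le0$. It then suffices to prove, for deterministic $B,\Sigma,Q$ and $G_\tau=\sum_i\Sigma_iW_i(\tau)$, that
\begin{equation}\label{eq:levy}
\limsup_{\tau\to0}\frac1\tau\,\E\,\cR\Big(B,G_\tau+\int_0^\tau\!\!\int_EQ\,\tilde N(dz,ds)\Big)\le\Gamma(B,\Sigma)+\int_E\cR(B,Q(z))\,m(dz).
\end{equation}

Let $m(E_0)<\infty$ and $\bar Q=\int_{E_0}Q\,dm$. By Jensen's inequality, discarding the compensated jumps outside $E_0$ does not decrease the expectation. Since $\cR\le0$, we may also discard the event that two or more jumps in $E_0$ occur before time $\tau$. So the expectation in \eqref{eq:levy} is at most
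\[
e^{-\tau m(E_0)}\Big[\E\,\cR(B,G_\tau-\tau\bar Q)+\tau\int_{E_0}\E\,\cR\big(B,G_\tau-\tau\bar Q+Q(z)\big)\,m(dz)\Big].
\]
By \eqref{eq:R}, this equals $\E\,\cR(B,G_\tau)+\tau\int_{E_0}\cR(B,Q(z))\,m(dz)+o(\tau)$. Letting $E_0\uparrow E$ proves \eqref{eq:levy}.
\end{proof}

\end{document}
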